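# Fewer than 2N−1 tile types suffice: a disproof of the Rothemund–Winfree conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothemund and Winfree (2000) conjectured that $2N-1$ tile types are needed to uniquely self-assemble an $N\times N$ square at temperature 1 in the plane. We disprove this. An explicit set of 235 tile types uniquely assembles the $120\times120$ square. In general, $(5/3+o(1))N$ tile types suffice, even with the seed in a corner, so the conjecture fails for every sufficiently large $N$.

## 1. Introduction

We work in the standard two-dimensional abstract Tile Assembly Model at temperature 1. A tile type is a non-rotatable unit square with at most one glue on each side. Growth starts from a single seed tile in $\mathbb Z^2$. A tile may be placed on an empty cell if at least one of its glues equals the abutting glue of a neighbour. Its other sides may mismatch.

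A system *uniquely assembles* a shape if it produces exactly one terminal assembly, and that assembly has the given shape. Let $K(N)$ be the least number of tile types that uniquely assemble the $N\times N$ square.

### Previous results

Rothemund and Winfree [10] proved $K(N)\le 2N-1$ with a comb construction and conjectured equality. To our knowledge, their upper bound has never been improved.

- Maňuch, Stacho and Stoll [5] proved the conjecture for systems without mismatches.
- At temperature 2, $O(\log N/\log\log N)$ types suffice [1]. At temperature 1 with a second plane available, Cook, Fu and Schweller [2] achieved $O(\log N)$. Furcy, Micka and Summers [3] improved this to the optimal $O(\log N/\log\log N)$.
- In the plane, Meunier [6, 7] built finite assemblies of width about $5t/4$ from $t$ types, and Meunier and Regnault [8] reached $\Omega(t\log t)$. These assemblies are branching paths, not filled shapes.
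- Meunier, Regnault and Woods [9] proved a pumping lemma for the planar model and asked whether $2N-1$ can be beaten.
- Ivanov and Regnault [4] proved a linear bound that gives $K(N)\ge (N-38)/58$. They left the multiplicative constant open.

### New results

**Theorem 1.** If $120$ divides $N$, then $K(N)\le 9N/5+19$. In particular, $K(120)\le235<239=2\cdot120-1$.

**Theorem 2.** For every $\varepsilon>0$ there is a constant $c$ such that, for all $N,M\ge c$, the rectangle of width $N$ and height $M$ is uniquely assembled at temperature 1, from a seed in a corner, with at most
$$\left(\tfrac23+\varepsilon\right)N+(1+\varepsilon)M+c$$
tile types. In particular,
$$K(N)\le\left(\tfrac53+o(1)\right)N.$$

Theorem 2 also shows that a long filled rectangle of suitable constant height needs fewer tile types than it has columns.

The preprint [6] claims the bound $2N-1$ for a seed in a corner, although later papers [4, 9] treat the square problem as open. Theorem 2 contradicts that claim. Our proofs are self-contained.

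### The idea

A row of tile types can behave differently in different places, because earlier tiles block different exits from it. This mechanism comes from [2, 3] and, in the plane, from Meunier's efficient paths [6, 7].

The obstacle, identified in [6], is that reuse also creates premature copies of later parts of the assembly. In a filled square these copies must neither collide with anything nor leave holes. We make them rectangles and use them as parts of the square.

## 2. Certifying unique assembly

A *program* is a finite set of types, one of which is the seed. Every other type has a *heading*: north, east, south or west. For each direction $d$, a type may have one *$d$-successor*, which must have heading $d$. No type has a successor in the direction opposite to its own heading.

A program defines a tile set of the same size:

- A non-seed type $t$ has an *input* glue, labelled $t$, on the side opposite to its heading.
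- If $t$ has $d$-successor $t'$, then $t$ has an *output* glue, labelled $t'$, on side $d$.
- There are no other glues.

A *layout* is a finite set of cells, labelled by types and spanned by a rooted tree. We require that each child of a cell $p$ is a neighbour $p+d$ and carries the $d$-successor of the type of $p$. An output of $p$ in direction $d$ is

- *used* if $p+d$ is a child of $p$;
- *blocked* if $p+d$ is an ancestor of $p$;
- *open* otherwise.

Only ancestors count as blockers, so the order of growth will not matter. Used and blocked outputs remain so when a layout is included in a larger one.

**Lemma 1.** If a layout is rooted at the seed and has no open output, then it is the unique terminal assembly.

*Proof.* We show by induction that every producible assembly is the restriction of the layout to an ancestor-closed set of cells. This holds for the seed.

Suppose a tile attaches at an empty cell $q=p+d$ by binding to the tile at $p$. The glue on side $d$ of $p$ is not an input, because an input faces the parent, which is present. So it is an output, with some label $t'$. It is not blocked, because all ancestors of $p$ are present. Hence it is used: $q$ is a child of $p$ and has type $t'$ in the layout.

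The label $t'$ occurs as an output only on sides facing direction $d$. Thus $t'$ is the only type with this label on side $-d$, and the new tile has type $t'$. This completes the induction.

A proper ancestor-closed subset can always be extended by a child. The full layout cannot be extended, by what we just proved. ∎

## 3. An explicit counterexample: proof of Theorem 1

Intervals denote sets of integers. Let $120\mid N$ and $L=N/5-1$. The table lists all successors. The heading of a type is the column in which it occurs as a successor. The seed is $p_{N-1}$.

| type | north | east | south | west |
|---|---|---|---|---|
| $c_i$, $0\le i<L$ | | $c_{i+1}$ | | |
| $c_L$ | $b_L$ | | | |
| $b_i$, $0<i\le L$ | | | | $b_{i-1}$ |
| $b_0$ | $f_0$ | | | |
| $f_i$, $0\le i<L$ | $z_1$ | $f_{i+1}$ | | |
| $f_L$ | $u$ | | $e_5$ | |
| $u$ | | $r_3$ | | |
| $r_i$, $0\le i\le3$ | | $c_1$ if $i=0,2$ | $r_{i-1}$ if $i>0$ | |
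| $e_i$, $0\le i\le5$ | | $s_0$ if $i=0$ | $e_{i-1}$ if $i>0$ | |
| $s_i$, $0\le i\le L$ | $z_3$ | $s_{i+1}$ if $i<L$; $g_0$ if $i=L$ | | |
| $g_i$, $0\le i\le4$ | $g_{i+1}$ if $i<4$; $z_3$ if $i=4$ | $c_0$ if $i=0,4$ | | |
| $z_i$, $1\le i\le3$ | $z_{i-1}$ if $i>1$ | | | |
| $p_y$, $0\le y<N$ | | $c_2$ if $y\equiv0,2,4$; $f_1$ if $y\equiv6 \pmod 8$ | $p_{y-1}$ if $y>0$ | $b_{L-1}$ if $y\equiv0\pmod 3$ |

The number of types is
$$N+4(L+1)+(1+4+6+5+3)=9N/5+19.$$

We give a layout without open outputs on $[-L,4L+4]\times[0,N-1]$, which is an $N\times N$ square. Place $p_y$ at $(0,y)$. This column grows downward, so $(0,y+1)$ is an ancestor of $(0,y)$. Three patterns recur.

**Hairpin.** Suppose $(x,y)$ has east successor $c_j$, where $j\in\{1,2\}$, and has $(x,y+1)$ as an ancestor. Then $c_j,\dots,c_L,b_L,\dots,b_j$ fill $[x+1,x+L-j+1]\times[y,y+1]$. The only unused output is the west output of $b_j$, which is blocked by $(x,y+1)$.

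**Return.** From $r_3$ at $(x,y+3)$, the column $r_3,r_2,r_1,r_0$ and its two hairpins fill $[x,x+L]\times[y,y+3]$. No output is open.

**Call.** From $c_0$ at $(x,y)$, the complete rows $c$, $b$, $f$ and the tiles $z_1,u$ above them fill $[x,x+L]\times[y,y+3]$. The south output of $f_L$ is blocked by its ancestor $b_L$. The tile $u$ starts a return. Altogether this fills $[x,x+2L+1]\times[y,y+3]$, and no output is open.

*West of column 0.* For each $y$ divisible by 3, the tiles $b_{L-1},\dots,b_0,f_0,\dots,f_{L-1}$ and the tiles $z_1$ above them fill $[-L,-1]\times[y,y+2]$. The only unused output is the east output of $f_{L-1}$, which is blocked by $p_{y+1}$.

*East of column 0.* The layout repeats every eight rows. Rows 0 to 7 are partitioned as follows.

| cells | contents |
|---|---|
| $[1,L-1]\times[0,5]$ | hairpins from $p_0,p_2,p_4$ |
| $[1,L]\times[6,7]$ | $f_1,\dots,f_L$ from $p_6$, with $z_1,u$ above |
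| $[L+1,2L+1]\times[4,7]$ | the return from this $u$ |
| $\{L\}\times[0,5]$ | $e_5,\dots,e_0$, from the south output of this $f_L$ |
| $[L+1,2L+1]\times[0,3]$ | $s_0,\dots,s_L$, each with $z_3,z_2,z_1$ above |
| $\{2L+2\}\times[0,7]$ | $g_0,\dots,g_4,z_3,z_2,z_1$ |
| $[2L+3,4L+4]\times[0,7]$ | two calls, from $g_0$ and $g_4$ |

Here is this band, drawn with $L=3$.

```
p7 | z1 z1 u  | r3 b1 b2 b3 | z1 | z1 z1 z1 u  | r3 b1 b2 b3
p6 | f1 f2 f3 | r2 c1 c2 c3 | z2 | f0 f1 f2 f3 | r2 c1 c2 c3
p5 | b2 b3 e5 | r1 b1 b2 b3 | z3 | b0 b1 b2 b3 | r1 b1 b2 b3
p4 | c2 c3 e4 | r0 c1 c2 c3 | g4 | c0 c1 c2 c3 | r0 c1 c2 c3
p3 | b2 b3 e3 | z1 z1 z1 z1 | g3 | z1 z1 z1 u  | r3 b1 b2 b3
p2 | c2 c3 e2 | z2 z2 z2 z2 | g2 | f0 f1 f2 f3 | r2 c1 c2 c3
p1 | b2 b3 e1 | z3 z3 z3 z3 | g1 | b0 b1 b2 b3 | r1 b1 b2 b3
p0 | c2 c3 e0 | s0 s1 s2 s3 | g0 | c0 c1 c2 c3 | r0 c1 c2 c3
```

Every output outside the three patterns is used. Since $24\mid N$, the western and eastern bands fill the square exactly. Lemma 1 proves Theorem 1. ∎

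## 4. All large sizes: proof of Theorem 2

Type names in this section are unrelated to those in Section 3.

We use four rows of types $C,S,F,G$, each of length about $W\approx N/6$. A thin *bridge* crosses the western half of the rectangle along $G$, $F$ and $S$. Thin *blocks* cross the eastern half by using $C$ three times. Inside the blocks, the rows $S,F,G$ are reused to control what happens after each copy of $C$.

### 4.1 Conventions

Fix an even integer $m\ge\max(4,2/\varepsilon)$. The words "bounded" and "large", and the constants in $O(\cdot)$, depend only on $m$. Let $W$ be a large integer, chosen in §4.6.

To *hard-code* a connected set of cells is to choose a rooted spanning tree and give each cell a new type, with successors following the tree. To *attach* a layout to an adjacent cell is to make its root type the corresponding successor of that cell's type. Copies of a layout use the same types.

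A *block* is a rectangular layout without open outputs whose root lies in its westmost column and has heading east.

A *bridge* is defined in the same way, except that it has exactly one open output, its *exit*, pointing east from its eastmost column. The successor at the exit is specified when the bridge is used. Each bridge will be used only once.

**Lemma 2 (stacking).** Given blocks whose widths lie between $w-O(1)$ and $w-1$, and whose heights sum to $H$, there is a $w\times H$ block using $O(H)$ further types. Its root can be in any prescribed row.

*Proof.* Stack the blocks, aligned on the east. The rest of the $w\times H$ rectangle is connected and contains the westmost column. Hard-code it and attach the blocks to it. ∎

In particular, two blocks of width $w-1$ with coprime bounded heights give blocks of width $w$ and every large height.

Similarly, a bridge can be widened by two or more columns, by hard-coding a rectangle on each side. This lets us put its root and exit in its bottom row.

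### 4.2 Probes

A *rail* of length $\ell$ is a sequence of types $x_1,\dots,x_\ell$ with heading east, in which $x_{i+1}$ is the east successor of $x_i$. Only its last two types may have further successors.

A probe replaces the westward row $b$ of Section 3 at a small fraction of the cost. Like the search gadgets of [3], it repeatedly tries an exit that is blocked in all but one place.

Let $h\ge2$ and $\ell\ge h+2$, and let $X=(x_i)$ be a rail of length at least $\ell$. Put $p=\lfloor(\ell-2)/h\rfloor$. The *probe* $P(\ell,h,X)$ has the following new types.

- A type $z$, with heading west, which is its own west successor.
- Types $q_0,\dots,q_p$, where $q_0$ has heading north and the others have heading west. For $i<p$, the west successor of $q_i$ is $q_{i+1}$. The type $q_0$ has east successor $x_1$. The type $q_p$ has north successor $q_0$ and west successor $z$.
- A hard-coded path, whose root has heading north, running in straight segments through
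$$(\ell,1),\quad(\ell,h),\quad(\ell-1,h),\quad(\ell-1,1),\quad((h-1)p+1,\,1).$$
Its last cell has west successor $q_p$.

The path has $2h+\ell-2-(h-1)p\le p+3h-1$ cells. So the probe has at most $2\ell/h+3h+1$ new types.

In this picture $\ell=11$ and $h=p=3$, and `#` marks the hard-coded path.

```
column   0    1  2  3  4  5  6  7  8  9  10  11
row 4   (q0)  x1 x2 x3 x4 x5 x6 x7 x8 x9 x10 x11   <- launched rail
row 3   (q3)  q2 q1 q0 x1 x2 x3 x4 x5 x6 #   #
row 2         z  z  q3 q2 q1 q0 x1 x2 x3 #   #
row 1         z  z  z  z  z  q3 #  #  #  #   #
```

**Lemma 3.** The probe has a layout filling $[1,\ell]\times[1,h]$ with these properties.

1. Its only open outputs are the west outputs of column 1.
2. All cells in columns $\ell-1$ and $\ell$ are ancestors of $(1,h)$.
3. It contains neither of the last two types of $X$.
4. It can be extended from $(1,h)$ by $q_p$ at $(0,h)$, then $q_0$ at $(0,h+1)$, then $x_1$ at $(1,h+1)$. The other outputs of these two cells in column 0 point west.

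*Proof.* After the hard-coded path, put $q_p$ at $((h-1)p,1)$. For $2\le r\le h$ and $0\le i\le p$, put $q_i$ at $((h-r+1)p-i,\ r)$, omitting the final cell $(0,h)$. These cells form a single staircase path ending at $(1,h)$, which gives (2).

In each row $r<h$, fill the cells west of $q_p$ with $z$, as far as column 1. In each row $r\ge2$, fill the cells east of $q_0$ with $x_1,x_2,\dots$, as far as column $\ell-2$. This prefix of $X$ has at most $\ell-3$ tiles, which gives (3). Its last output is blocked by the ancestor $(\ell-1,r)$, which gives (1). Statement (4) follows from the successor rules. ∎

We call $\{(0,h),(0,h+1)\}$ the probe's *gate*. If the extension (4) is present, we say that the probe *launches* $X$.

### 4.3 Fences and towers

A fence is built before the probes and decides which of them launch their rails.

**Lemma 4 (fence).** Let $y_0\le-1$ and $y_1\ge2$. Take a set of gates $\{(0,y),(0,y+1)\}$ whose intervals $[y-1,y+2]$ are pairwise disjoint subsets of $[y_0,y_1]\setminus\{y_0,0,1,y_1\}$. Then $[-3,0]\times[y_0,y_1]$, with the gates removed, can be hard-coded from the root $(-3,y_1)$ so that the ancestors of $(0,0)$ include

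- all other non-gate cells of column 0, and
- the west neighbours of all gate cells.

*Proof.* Follow straight segments through
$$(-3,y_1),\ (0,y_1),\ (0,1),\ (-2,1),\ (-2,y_0),\ (0,y_0),\ (0,0),$$
bypassing each gate through $\{-1\}\times[y-1,y+2]$. The hypotheses make this a simple path, and it contains all the required cells. The region is connected, so the path extends to a spanning tree. ∎

The root of a fence has heading east.

A *storey* is a rail of length $\ell$, in columns $1$ to $\ell$, with a probe of width $\ell$ attached north of its last tile. A *tower* consists of a fence, a first storey attached east of $(0,0)$, and possibly further storeys, each launched by the probe below it. The fence spans all rows of the storeys and omits exactly the gates that are used.

All our probes have height at least $m\ge4$, so the spacing hypothesis of Lemma 4 holds. Lemmas 3 and 4 give two facts about any tower.

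- **(T1)** Every output of a probe or gate cell is used or blocked.
- **(T2)** If a rail is launched by a probe of width $\ell$, any south outputs of its tiles number $\ell-1$ and $\ell$ are blocked.

We also allow storeys below the first rail, built with probes reflected north to south. The same facts hold for them, with north and south exchanged.

### 4.4 Blocks of width about 3W

Let $C,S$ be rails of length $W$, and let $F,G$ be rails of length $W+1$. Write their types as $c_i,s_i,f_i,g_i$. Attach

- $P(W,m,S)$ north of $c_W$;
- a reflected $P(W,m,G)$ south of $c_W$;
- $P(W,m,F)$ north of $s_W$.

Give $s_W$ and $f_W$ south outputs, and give $g_W$ a north output. We call these three outputs the *keys*. Their successors are defined in §4.5. In this subsection, every key that occurs is blocked.

Put $w_1=W+5$, $w_2=2W+13$ and $w_3=3W+21$.

**Lemma 5.** The successors of $f_{W+1}$ and $g_{W+1}$ can be defined, using two more probes and $O(1)$ other types, so that the following holds. For $j=1,2,3$ and every large $H$, there is a $w_j\times H$ block $R_j(H)$, with its root in any prescribed row, using $O(H)$ further types. The two probes have bounded height at least $m$.

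*Proof.*

**Level 1.** The tower consisting of $C$ and its two probes, with no gate used, is a block by (T1). It has width $W+4$ and height $a=2m+1$.

If instead the north probe launches $S$, we obtain a block of the same width and height $b=3m+2$. Here the key of $S$ is blocked by (T2). Since $2b-3a=1$, stacking gives $R_1(H)$ for all large $H$.

**Level 2.** Fix a bounded $n>m$ so large that $R_1(n)$, $R_1(n+1)$ and $R_1(n+1-b)$ exist. In coordinates where $F$ lies in row 0, attach the following to $f_{W+1}$:

- to the north, the probe $P(W+1,n-1,F)$;
- to the east, a block $R_1(n)$ filling $[W+2,W+1+w_1]\times[0,n-1]$;
- to the south, a hard-coded column $\{W+1\}\times[-n-1,-1]$, with a block $R_1(n+1)$ attached to its east in the same rows.

Call the third item the *lower part*.

For $k=1,2$, consider the tower with storeys $C$, $S$, and then $k$ copies of $F$. The south gate of $C$ is not used.

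The first $F$ is launched by a probe of width $W$. Its key is blocked, and its lower part grows down column $W+1$, beside the earlier storeys. The second $F$, if present, is launched by a probe of width $W+1$. By (T2), both its key and the output to its lower part are blocked. The key of $S$ is blocked as before. So the tower has no open output.

With the first $F$ in row 0, the tower fills exactly
$$[-3,W]\times[-b,kn-1]\ \cup\ [W+1,W+1+w_1]\times[-n-1,kn-1].$$
Place $R_1(n+1-b)$ in $[-4,W]\times[-n-1,-b-1]$. The remaining cells of
$$[-5,W+1+w_1]\times[-n-1,kn-1]$$
form a connected set in columns $-5$ and $-4$. Hard-code them from a root in column $-5$, and attach the tower and the extra block.

This gives blocks of width $W+7+w_1=w_2-1$ and heights $2n+1$ and $3n+1$. These heights are coprime, so stacking gives $R_2(H)$ for all large $H$.

**Level 3.** We repeat the construction on the south side of $C$. Fix a bounded $n'>m$ so large that $R_2(n')$, $R_2(n'+1)$ and $R_1(n'+1-a)$ exist. With $G$ in row 0, attach the following to $g_{W+1}$:

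- to the south, a reflected $P(W+1,n'-1,G)$;
- to the east, a block $R_2(n')$ in rows $[1-n',0]$;
- to the north, a hard-coded column $\{W+1\}\times[1,n'+1]$, with $R_2(n'+1)$ attached to its east in the same rows.

The blocks $R_2$ are not reflected. We only choose their root rows, so they reuse the existing rails and probes.

For $k=1,2$, take the tower with $C$ and $k$ storeys $G$ below it, leaving the north gate of $C$ unused. By (T2), the keys of these storeys are blocked, as is the north output of the second $g_{W+1}$. So the tower has no open output. With the first $G$ in row 0, it fills
$$[-3,W]\times[1-kn',a]\ \cup\ [W+1,W+1+w_2]\times[1-kn',n'+1].$$
Place $R_1(n'+1-a)$ in $[-4,W]\times[a+1,n'+1]$, and complete columns $-5$ and $-4$ as before.

We obtain blocks of width $W+7+w_2=w_3-1$ and coprime heights $2n'+1$ and $3n'+1$. Stacking gives $R_3(H)$.

These definitions are not circular. By Lemma 3(3), the blocks $R_1$ contain neither $f_{W+1}$ nor $g_{W+1}$, and the blocks $R_2$ do not contain $g_{W+1}$. ∎

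### 4.5 A bridge from the same rails

When $S$, $F$ or $G$ is the first storey of a tower, its key is not blocked. We use this to cross a further distance of about $3W$ at almost no cost.

**Lemma 6.** For any one large $H$, the successors at the keys can be defined, using $O(H)$ further types, so that there is a bridge of width $3W+18$ and height $H$.

*Proof.* Consider a tower whose only storey is $S$ or $F$, with its rail in row 0 and its fence extending down to row $-d$, where $d\ge1$. Let the key start a hard-coded column $\{W\}\times[-d,-1]$. Give each cell of this column the west successor $z$, the repeating type of one of the probes. The resulting rows of $z$ are blocked by the fence. This fills $[1,W]\times[-d,-1]$, which we call a *basement of depth $d$*. We use exactly one basement for each key.

*First bridge.* Take the one-storey tower $S$ with a basement of depth $d$. Put the exit on the east side of $(W,-d)$. This is a bridge of width $W+4$ and height $H_1=m+1+d$.

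*Second bridge.* Take the one-storey tower $F$ with a basement of depth $n+1+H_1$. Including everything attached to $f_{W+1}$, it fills
$$[-3,W+1+w_1]\times[-n-1-H_1,\ n-1],$$
except for the rectangle
$$[W+1,W+1+w_1]\times[-n-1-H_1,\ -n-2].$$
Widen the first bridge by two columns, to width $w_1+1$. Place it in the missing rectangle, attached to the basement's hard-coded column. The result is a bridge of width $2W+10$ and height $H_2=2n+1+H_1$.

*Third bridge.* Take the one-storey tower $G$, with a reflected fence and a reflected basement of depth $n'+1+H_2$. The missing rectangle is now
$$[W+1,W+1+w_2]\times[n'+2,\ n'+1+H_2].$$
Fill it with the second bridge, unreflected and widened by four columns. The result has width $W+5+w_2=3W+18$ and height $2n'+1+H_2$.

Since $d\ge1$ is arbitrary, every large height can be obtained. ∎

These definitions do not affect the blocks of Lemma 5, in which all keys are blocked.

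### 4.6 Assembling the rectangle

Fix a bounded $J\ge5$ such that Lemmas 5 and 6 apply to all heights at least $J$. Given large $N$ and $M$, make the following choices.

- Choose $H\in[J,2J-1]$ so that $\ell=M-H$ is divisible by $J$.
- Choose $\kappa\in\{1,2\}$ and an integer $w$ so that
$$N=(1+\kappa)(m+1)+2+2w. \tag{1}$$
This is possible because $m+1$ is odd.
- Put $W=\lfloor(w-22)/3\rfloor$, so that $1\le w-w_3\le3$.

By widening, we obtain a $w\times J$ block, which we call a *tooth*, a $w\times H$ block, and a $w\times H$ bridge. We put all their roots, and the exit of the bridge, in their bottom rows.

**Masts.** Take a new rail $V=(v_i)$ of length $\ell$, and attach a new probe $P(\ell,m,V)$ north of $v_\ell$. For $k=1,2$, form the tower of $k$ storeys $V$, with $y_0=-1$. Rotate these layouts and their types a quarter turn counterclockwise. All these types are new, so nothing else is affected.

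The rotated tower has the following geometry.

- Its fence lies in $[1-k(m+1),1]\times[-3,0]$, with its root in the bottom row and heading north.
- Its storeys fill $[1-k(m+1),0]\times[1,\ell]$.
- The first copy of $V$ runs up column 0.
- The fence cell $(1,0)$ is an ancestor of that copy.

Give $v_\ell$ an east successor $t_*$. Add types $t_i$ for $i\in\mathbb Z/J$, with heading south. The south successor of $t_*$ is $t_1$, and that of $t_i$ is $t_{i+1}$. Attach a tooth east of $t_{J-1}$.

From the first $v_\ell$, these types descend column 1 from row $\ell$ to row 1, where they are blocked by $(1,0)$. Since $J\mid\ell$, their teeth fill $[2,w+1]\times[1,\ell]$ exactly. If there is a second $v_\ell$, its east output is blocked, by the rotated form of (T2).

Finally, hard-code a *pedestal* on $[1-k(m+1),1]\times[1-H,-4]$, rooted at its southwest corner, and attach the fence to its top. The result has no open output. It fills a rectangle of width $k(m+1)+1+w$ and height $M$, except for a $w\times H$ notch in the southeast corner. Call this layout a *$k$-comb*, and call its part west of the teeth the *mast*.

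**The final layout.** Place a 1-comb and a $\kappa$-comb side by side. They have separate pedestal types, and share the rail $V$, its probe and the teeth.

```
+------+-------------+------+-------------+
|      |    tooth    |      |    tooth    |
| mast |     ...     | mast |     ...     |
|      |    tooth    |      |    tooth    |
|      +-------------+      +-------------+
|      |   bridge    |      |    block    |
+------+-------------+------+-------------+
^ seed
```

The root of the first pedestal is the seed. Put the bridge in the first notch, attached to the first pedestal. Attach the second pedestal to the exit of the bridge. Put the $w\times H$ block in the second notch, attached to the second pedestal.

By (1), this layout fills the $N\times M$ rectangle. It has no open output, so by Lemma 1 it is the unique terminal assembly.

### 4.7 Counting types

We have $W\le N/6$ and $\ell\le M$. Every probe has bounded height at least $m$.

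| component | number of types |
|---|---|
| rails $C,S,F,G$ | $4W+2\le 2N/3+2$ |
| rail $V$ | $\ell\le M$ |
| five horizontal probes | at most $10W/m+O(1)\le 2N/m+O(1)$ |
| the vertical probe | at most $2M/m+O(1)$ |
| everything else | $O(1)$ |

The last line covers the $J+1$ types $t_*,t_i$ and a bounded number of hard-coded regions, each of bounded width and height. Since $2/m\le\varepsilon$, the total is at most
$$\left(\tfrac23+\varepsilon\right)N+(1+\varepsilon)M+O(1).$$
This proves the bound for rectangles. Taking $M=N$ and letting $\varepsilon\to0$ gives $\limsup K(N)/N\le5/3$. ∎

## 5. What remains open

Together with [4], Theorem 2 gives
$$\frac1{58}\le\liminf_{N\to\infty}\frac{K(N)}N\le\limsup_{N\to\infty}\frac{K(N)}N\le\frac53 .$$
We do not claim that $5/3$ is optimal, and we do not know whether the limit exists. Without mismatches the answer is exactly $2N-1$ [5], so mismatches alone reduce the tile complexity of planar squares by a constant factor.
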